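\documentclass[aps,preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\tilde\nu_R}
\newcommand{\gz}{g_{Z'}}
\newcommand{\MZ}{M_{Z'}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\begin{document}

\title{Higgs sum rules and right-handed sneutrino WIMP from 0.4 to 20 TeV in a supersymmetric 3-3-1 model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The right-handed sneutrino of the supersymmetric $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ model has been proposed as thermal dark matter for masses $m>400$~GeV and a $Z'$ heavier than $2.4$~TeV. Here this candidate is treated analytically. We first derive an exact tree-level identity for its couplings to the CP-even scalars. The identity implies that D-term Higgs exchange cancels in direct detection for arbitrary soft masses, and that two singlet scalars provide $s$-wave annihilation poles of fixed total strength. We then show that vector exchange, with $Z$--$Z'$ mixing included, sets a floor on the nucleon cross section that no choice of scalar parameters can lower. The LZ limit therefore requires $\MZ>12\TeV\,(\mathrm{TeV}/m)^{1/4}$, which excludes the previously known solutions. The lighter singlet supplies new ones: we construct spectra that give the Planck abundance and satisfy LZ for every $m$ between $0.4$ and $20$~TeV. Conversely, any resonant solution needs $m\lesssim62$~TeV and $\MZ>6$~TeV. The light right-handed neutrinos of the model remain in tension with limits on dark radiation, and we outline a remedy.
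\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A thermal relic has to annihilate efficiently enough to leave the density measured by Planck, $\Omega h^2=0.120$~\cite{Planck}, and has to scatter weakly enough to have escaped the LZ experiment~\cite{LZ}. The left-handed sneutrino of the minimal supersymmetric standard model (MSSM) fails the second test because of its coupling to the $Z$~\cite{Falk}. A right-handed sneutrino, $\sn$, that is charged only under a new gauge interaction is a more promising weakly interacting massive particle (WIMP)~\cite{Lee,Belanger}.

In the 3-3-1 model with right-handed neutrinos~\cite{Singer,Foot} these fields complete the lepton triplets, so that the supersymmetric version of the model, S331RH$\nu$, necessarily contains such a sneutrino. Pires, Rodrigues da Silva, Santos and Siqueira~\cite{Pires} scanned its parameter space against the Planck and LUX data. They found solutions near $m=500$~GeV, on the poles of heavy Higgs doublets, and between 1 and 2~TeV, on the $Z'$ pole. They concluded that $m\gtrsim400$~GeV and $\MZ\gtrsim2.4$~TeV. We know of no later analysis of this candidate. In nonsupersymmetric 3-3-1 models the $Z'$ mass has been bounded through the direct detection of fermionic dark matter~\cite{Profumo} and through LHC dilepton searches, which reach about 4~TeV~\cite{Alves}.

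The closest work on other gauge groups concerns $U(1)'$ models. B\'elanger, Da Silva and Pukhov~\cite{Belanger} noted that sneutrinos can annihilate resonantly through a singlet Higgs that is nearly degenerate with the $Z'$. Drees and Gomes Ferreira~\cite{Drees} showed that this resonance allows masses up to about 43~TeV in $E_6$-inspired models. We take the idea of a singlet resonance from these papers, and we do not exceed that mass. There, however, the resonance sits at $m\simeq\MZ/2$, so it cannot help a sneutrino that is much lighter than the $Z'$. Light singlets were studied numerically in the $B-L$ model~\cite{Basso}, where the sneutrino also has Majorana Yukawa couplings that are absent here.

In this work we obtain three results for the S331RH$\nu$ model. The first is an exact identity for the sneutrino--Higgs couplings, with two sum rules for the singlet poles. The second is a lower bound on $\MZ$ that holds for all scalar-sector parameters. It is 12~TeV at $m=1$~TeV, five times the bound of Ref.~\cite{Pires}, and it stays above 6~TeV for every resonant solution. The third is an explicit construction, using only the fields and couplings of Ref.~\cite{Pires}, that meets the Planck abundance and the LZ limit for every mass between 0.4 and 20~TeV. We work at tree level, with the standard Boltzmann equation and nonrelativistic thermal averages, which are accurate to about 10\%. No numerical scan is involved.

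Section~\ref{sec1} fixes the notation and Sec.~\ref{sec2} derives the identity and the sum rules. Section~\ref{sec3} deals with the relic abundance and direct detection, and ends with the problem of dark radiation. Section~\ref{sec4} contains our conclusions.

\section{Ingredients of the model}
\label{sec1}

We use the field content and the $Z_2$ symmetry of Ref.~\cite{Pires}. The leptons form triplets $\hat L_a=(\hat\nu_a,\hat e_a,\hat\nu^c_a)\sim(1,3,-1/3)$. The first two quark families are antitriplets and the third is a triplet. As in Ref.~\cite{Pires}, we neglect family mixing in the $Z'$ couplings. The Higgs superfields are
\be
\hat\eta,\ \hat\chi\sim(1,3,-1/3),\qquad \hat\rho\sim(1,3,2/3),
\ee
together with $\hat\eta',\hat\chi',\hat\rho'$ in the conjugate representations. The superpotential is
\be
W=W_{\rm Yukawa}+f_1\,\varepsilon\,\hat\eta'\hat\rho'\hat\chi'+f_2\,\varepsilon\,\hat\eta\hat\rho\hat\chi+\mu_\eta\hat\eta\hat\eta'+\mu_\rho\hat\rho\hat\rho'+\mu_\chi\hat\chi\hat\chi' .
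\ee
The soft terms include an independent mass for each multiplet, the bilinears $b_\eta,b_\rho,b_\chi$, and the trilinears $k_1\varepsilon\eta\rho\chi$ and $k_2\varepsilon\eta'\rho'\chi'$. All are taken to be real.

The neutral components $\eta_1,\eta_1',\rho,\rho'$ belong to $SU(2)_L$ doublets, and the squares of their vacuum expectation values (VEVs) add up to $v^2=(246\GeV)^2$. They give mass to the ordinary fermions, with $\eta'$ coupling to the top quark. The components $\chi_2,\chi_2'$ are singlets and give mass to the exotic quarks. With the normalization $\langle\chi_2\rangle=v_{\chi_2}/\sqrt2$, we write
\be
(v_{\chi_2},v_{\chi_2'})=v_\chi(\cos\beta,\sin\beta),\qquad
\Delta\equiv v_{\chi_2}^2-v_{\chi_2'}^2=v_\chi^2\cos2\beta .
\ee
The hypercharge is $Y=X-T_8/\sqrt3$. The $Z'$ couples to $\gz q$, where
\be
q=-\sqrt3\,T_8-t_W^2Y,\qquad \gz=\frac{g}{\sqrt{3-t_W^2}}=0.397,\qquad \MZ\simeq\gz v_\chi .
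\label{charge}
\ee
Here $t_W=\tan\theta_W$ and $s_W^2=0.231$.\footnote{We use couplings at the electroweak scale. Running them to $\MZ$ lowers $\gz$ by 3--4\%.} The sneutrino and $\chi_2$ have $q=1$, and $\chi_2'$ has $q=-1$. The other charges are listed in Appendix~\ref{appA}.

Neutrino masses come from the operators $(\hat L\hat\eta')^2/\Lambda$ and $(\hat L\hat\chi')^2/\Lambda$, with $\Lambda$ at the unification scale. The right-handed neutrinos are then light, and the splitting between the real and imaginary parts of $\sn$ is negligible. We take the lightest $\sn$, a complex scalar of mass $m$, to be all of the dark matter. It shares its soft mass with a left-handed slepton doublet. For $v\ll v_\chi$ the D-terms give
\be
m^2_{\tilde\nu_L}-m^2=\delta,\qquad \delta\equiv-\frac{g^2}{4}\Delta .
\label{split}
\ee
Hence $\sn$ is the lighter state only for $v_{\chi_2'}>v_{\chi_2}$. We assume this ordering, which is opposite to the one quoted in Ref.~\cite{Pires}.

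\section{Higgs couplings: analytical results}
\label{sec2}

Let $\phi=\sqrt2\,\mathrm{Re}(\eta_1,\eta_1',\rho,\rho',\chi_2,\chi_2')$, and regard $T_3$ and $q$ as diagonal $6\times6$ matrices. The potential of these fields and of the sneutrino is, to order $|\sn|^2$,
\begin{gather}
V=\tfrac12\phi^TA\phi+\tfrac12g_Z^2D_Z^2+\tfrac12\gz^2D_{Z'}^2+V_3(\phi)+\left(m_L^2+\gz^2D_{Z'}\right)|\sn|^2,\\
D_Z=\tfrac12\phi^TT_3\phi,\qquad D_{Z'}=\tfrac12\phi^Tq\,\phi,\qquad g_Z=g/\cos\theta_W .\nonumber
\end{gather}
The matrix $A$ contains the soft masses and the $\mu$ and $b$ terms, and $V_3$ collects all terms that contain $f_i$ or $k_i$. Define $B=A+g_Z^2D_ZT_3+\gz^2D_{Z'}q$. With $\phi$ set to its VEV, the minimum conditions and the CP-even mass matrix read
\be
B\phi+\nabla V_3=0,\qquad
{\cal M}^2=B+g_Z^2(T_3\phi)(T_3\phi)^T+\gz^2(q\phi)(q\phi)^T+V_3'' .
\label{min}
\ee
A mass eigenstate with unit eigenvector $S_j$ and mass $m_j$ couples to $|\sn|^2$ with strength $g_j=S_j\cdot G$, where $G=\gz^2\,q\phi$.

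These couplings can be constrained without diagonalizing ${\cal M}^2$. Let $P$ project on $(\chi_2,\chi_2')$. It commutes with $B$, so that $BP\phi=-P\nabla V_3$. Moreover, $T_3P=0$ and $\phi^TqP\phi=\Delta$. Acting with ${\cal M}^2$ on $P\phi$ therefore gives
\be
{\cal M}^2P\phi=\Delta\,G+R,\qquad R\equiv V_3''P\phi-P\nabla V_3 .
\label{ward}
\ee
Projecting on $S_j$, we obtain
\be
g_j=\frac{m_j^2\,(S_j\cdot P\phi)-S_j\cdot R}{\Delta}.
\label{gj}
\ee
This identity is exact in $v/v_\chi$ and in the soft terms. Apart from $R$, which involves only the cubic couplings, each scalar couples to the sneutrino in proportion to its squared mass.

The first consequence concerns scattering. The mass $m_q(\phi)$ of an ordinary quark does not depend on the singlets, so $P\phi\cdot\nabla m_q=0$. At zero momentum transfer the six scalar exchanges add up to
\be
\sum_j\frac{g_j\,(S_j\cdot\nabla m_q)}{m_j^2}=-\frac1\Delta\sum_j\frac{(S_j\cdot R)(S_j\cdot\nabla m_q)}{m_j^2}.
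\label{cancel}
\ee
The first term of Eq.~(\ref{gj}) has dropped out. It is essential here to keep the singlet admixture of the light states, which is of order $v/v_\chi$ but multiplies a vertex of order $v_\chi$. Extra D-terms are known to decouple in the supersymmetric limit, and to survive in models where large soft masses are combined with a singlet F-term~\cite{Batra}. Equation~(\ref{cancel}) holds however large the soft masses are. The cancellation has the same form as for pseudo-Goldstone dark matter~\cite{Gross,Abe}, although no global symmetry has been imposed.

The second consequence concerns annihilation. Every term of $V_3$ contains at least two doublet fields. For $v\to0$ the singlet block therefore decouples and has $R=0$, whatever the values of $f_i$ and $k_i$. This block is
\be
{\cal M}_\chi^2=m_A^2\,nn^T+\MZ^2\,ww^T,\qquad n=(\sin\beta,-\cos\beta),\quad w=(\cos\beta,-\sin\beta),
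\ee
where $m_A^2=2|b_\chi|/\sin2\beta$. Its eigenstates $S_1,S_2$, with $m_1\le m_2$, satisfy
\be
m_1^2+m_2^2=m_A^2+\MZ^2,\qquad m_1^2m_2^2=m_A^2\MZ^2\cos^22\beta .
\label{trdet}
\ee
We measure the strength of a scalar pole by $\kappa_j\equiv g_j^2/(\gz^2m_j^2)$. Equation~(\ref{ward}) gives $G^T{\cal M}_\chi^{-2}G=G\cdot P\phi/\Delta=\gz^2$. Since $G=\gz\MZ w$, we also have $|G|^2=\gz^2\MZ^2$. These two relations are the sum rules
\be
\kappa_1+\kappa_2=1,\qquad \kappa_1m_1^2+\kappa_2m_2^2=\MZ^2 .
\label{sum}
\ee

The sum rules are the only restriction on the poles. Choose any $\MZ$, any $m_1<\MZ$ and any $0<\kappa_1<1$, and set
\be
m_2^2=\frac{\MZ^2-\kappa_1m_1^2}{1-\kappa_1},\qquad m_A^2=m_1^2+m_2^2-\MZ^2,\qquad \cos2\beta=-\frac{m_1m_2}{m_A\MZ}.
\label{inverse}
\ee
Then $m_2>\MZ$, and $m_A^2\MZ^2-m_1^2m_2^2=(\MZ^2-m_1^2)(m_2^2-\MZ^2)>0$, so the angle $\beta$ exists. The value of $m_A$ fixes $b_\chi$, and the minimum conditions fix the soft masses of $\chi$ and $\chi'$. A pole of any strength below one can thus be placed anywhere below the $Z'$.

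For a scalar $X$ that couples to the singlets through the D-term, the contact interaction and the two exchanges combine into the $\sn\sn^*\to XX^*$ amplitude
\be
\gz^2q_X\Big[1+\sum_i\frac{\kappa_im_i^2}{s-m_i^2}\Big]=\gz^2q_XF(s),\qquad
F(s)=\frac{s\,(s-m_A^2)}{(s-m_1^2)(s-m_2^2)} .
\label{F}
\ee
Replacing one $X$ by its VEV gives the D-term coupling of a doublet-like state, $g_j=\gz^2\,\bar q_j\,v\,F(m_j^2)$. Here $\bar q_jv$ is the doublet part of $S_j\cdot q\phi$, so that $|\bar q_j|\le0.65$. For $m_j\ll m_1$ this becomes
\be
g_j\simeq-\frac{\bar q_j\,v\,m_j^2}{v_\chi^2\cos^22\beta}.
\label{doublet}
\ee

\section{Relic Abundance and Direct Detection}
\label{sec3}

We now bound the abundance from both sides. The lower bound gives conditions that every resonant solution must meet, and the upper bound shows that solutions exist. We then impose the LZ limit.

\subsection{Relic Abundance}

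Let $Y$ now denote the sum of the $\sn$ and $\sn^*$ yields, and let $x=m/T$. In kinetic equilibrium and without coannihilation,
\be
\frac{dY}{dx}=-\lambda\,(Y^2-Y_{eq}^2),\qquad
\lambda=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_p\,m\,\langle\sigma v\rangle}{2x^2},\qquad
Y_{eq}=\frac{0.29}{g_*}x^{3/2}e^{-x},
\label{boltz}
\ee
with $M_p=1.22\times10^{19}$~GeV. The final yield $Y_0$ gives $\Omega h^2=2.742\times10^8\,(m/\mathrm{GeV})\,Y_0$.

Because $Y_{eq}$ decreases, $Y$ stays above it and never increases. Moreover, $d(1/Y)/dx\le\lambda$. For $x\ge x_a$, and as long as $Y$ exceeds $y=Y_{eq}(x_a)$, we also have $dY/dx\le-\lambda(Y-y)^2$. Integrating the last two inequalities gives, for any $x_a<x_b$,
\be
\left[\frac1{Y_{eq}(x_a)}+\int_{x_a}^\infty\lambda\,dx\right]^{-1}\le Y_0\le Y_{eq}(x_a)+\left[\int_{x_a}^{x_b}\lambda\,dx\right]^{-1}.
\label{two}
\ee
With $\epsilon=s/4m^2-1$, the thermal average is $\langle\sigma v\rangle=2\pi^{-1/2}x^{3/2}\int d\epsilon\,\sqrt\epsilon\,e^{-x\epsilon}\sigma v$~\cite{Gondolo}. Hence
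\be
J(x_a,x_b)\equiv\int_{x_a}^{x_b}\frac{\langle\sigma v\rangle}{x^2}dx=2\int_0^\infty d\epsilon\;E(\epsilon)\,\sigma v,\qquad
E=\erfc\sqrt{x_a\epsilon}-\erfc\sqrt{x_b\epsilon}.
\label{J}
\ee

Near a scalar pole the cross section is $\sigma v=g_j^2m_j\Gamma_{\rm out}/\{2m^2[(s-m_j^2)^2+m_j^2\Gamma^2]\}$, where $\Gamma_{\rm out}$ is the width into all states other than $\sn\sn^*$. For general spin $\ell$, the numerator is proportional to $(2\ell+1)\Gamma_{\rm in}$. The width into sneutrinos is $\Gamma_{\rm in}=\gz^2\kappa_jm_j\sqrt\epsilon/16\pi$ for a scalar and $\gz^2\MZ\epsilon^{3/2}/48\pi$ for the $Z'$. Both cases can therefore be written as
\be
\sigma v=\frac{\gz^2K}{2m^2}\,\frac{\gamma_{\rm out}}{(\epsilon-\epsilon_R)^2+\gamma^2},\qquad
K=\begin{cases}\kappa_j&\text{for }S_j,\\ \epsilon&\text{for }Z'.\end{cases}
\label{BW}
\ee
Here $\epsilon_R$ is the position of the pole, and $\gamma,\gamma_{\rm out}$ are its widths divided by its mass.

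We begin with the necessary conditions. We call a solution \emph{resonant} if its abundance is set by $\sn\sn^*$ annihilation on narrow scalar or $Z'$ poles, as for all the solutions of Ref.~\cite{Pires}. Take $x_a=22$ and $g_*\le112$, which counts the standard model and three $\nu_R$. For $m\ge400$~GeV, the term $1/Y_{eq}$ in Eq.~(\ref{two}) is then below 2\% of the observed $1/Y_0$. The Planck value thus requires
\be
J(22,\infty)\ge1.3\times10^{-10}\GeV^{-2}.
\label{need}
\ee
Since $\gamma\ge\gamma_{\rm out}$, the last factor of Eq.~(\ref{BW}) integrates to at most $\pi$. Using $E\le1$ and $z\,\erfc\sqrt z\le0.166$, we find
\be
J_{S_j}\le\frac{\pi\gz^2\kappa_j}{m^2},\qquad J_{Z'}\le\frac{0.166}{22}\,\frac{\pi\gz^2}{m^2},
\label{upper}
\ee
whatever decay channels are open. The $Z'$ pole alone therefore requires $m<5.4$~TeV. For the singlets, only poles with $m_i\gtrsim2m$ contribute, and by Eq.~(\ref{sum}) their strengths add up to at most $\min(1,\MZ^2/4m^2)$. Doublet poles have $\kappa_j\propto v^2/m_j^2$ and are negligible at the masses where these limits apply. Every resonant solution thus obeys
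\be
m\lesssim62\TeV,\qquad m^2\lesssim31\TeV\times\MZ .
\label{ceiling}
\ee

We now construct solutions. Using Eq.~(\ref{inverse}), we put $S_1$ at $\epsilon_R=0.005$, that is $m_1^2=4.02\,m^2$, in one of two families:
\be
\begin{array}{llll}
\text{A:}&\ 0.4\TeV\le m\le5\TeV,&\quad\MZ=18\TeV,&\quad\kappa_1=(m/8\TeV)^2;\\[2pt]
\text{B:}&\ 5\TeV\le m\le20\TeV,&\quad\MZ=2.1\,m,&\quad\kappa_1=0.95 .
\end{array}
\label{families}
\ee
Appendix~\ref{appB} completes the spectrum. The vacuum is a local minimum, and all other superpartners are heavier than $1.9\,m$, so that there is no coannihilation. There is one light Higgs doublet $H$, which is mostly $\eta'$. Its coupling to $S_1$ is $q_Hg_1$, with $0.18\le2q_H^2\le0.30$. The only open decays of $S_1$ are into $HH^\dagger$ and $\sn\sn^*$, so that\footnote{We treat the longitudinal $W$ and $Z$ as components of $H$. Electroweak breaking changes $\gamma_{\rm out}$ by about 10\% or less at $m=400$~GeV, and the effect falls as $1/m^2$.}
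\be
\gamma_{\rm out}=\frac{\gz^2\kappa_1}{16\pi}\,2q_H^2,\qquad \gamma=\frac{\gz^2\kappa_1}{16\pi}\left(2q_H^2+\sqrt\epsilon\right).
\ee

To bound $J$ from below, we keep only this $s$-wave channel and only the interval $0.002\le\epsilon\le0.008$. There the nonresonant part of Eq.~(\ref{F}) is below 1\% of the pole term. We replace $\gamma$ by its largest value on the interval, $\bar\gamma\le1.22\times10^{-3}$, and $E$ by its smallest value, $E_{\min}$. Then
\be
J\ge\frac{\pi\gz^2\kappa_1}{m^2}\,E_{\min}\;\frac{2q_H^2}{2q_H^2+\sqrt{0.008}}\;\frac2\pi\arctan\frac{0.003}{\bar\gamma}
\ \ge\ 0.50\,E_{\min}\frac{\pi\gz^2\kappa_1}{m^2},
\label{lower}
\ee
because the last two factors of the middle expression exceed $0.668$ and $0.754$.

The function $E(\epsilon)$ has a single maximum, so $E_{\min}$ is attained at an end of the interval. For family A we take $(x_a,x_b)=(33,50)$, and the end values are $0.0617$ and $0.096$. For family B we take $(33,400)$, and they are $0.510$ and $0.456$. Appendix~\ref{appA} verifies kinetic equilibrium over these ranges of $x$, in which $T\ge8$~GeV and $g_*\ge85$. The upper bound of Eq.~(\ref{two}) becomes
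\be
\Omega h^2\le\frac{1.85\times10^{-11}\GeV^{-2}}{J}+8.3\times10^{-4}\,\frac{m}{\mathrm{TeV}} .
\label{omega}
\ee
Equation~(\ref{lower}) gives $J\ge2.35\times10^{-10}\GeV^{-2}$ in family A and $J\ge0.105/m^2$ in family B. In both families, therefore, $\Omega h^2<0.09$. Table~\ref{bench} shows some examples.

Finally, we multiply $v_\chi$ and the heavy Higgs, higgsino and gaugino mass parameters by a common factor $r\ge1$, adjusting the soft masses to keep $m$ and $v$ fixed. At $r=5$ the singlet scalars, the $Z'$ and the neutralinos all have masses of at least $10m$, and $|F(4m^2)|<0.05$. The total cross section, including neutralino exchange into $\nu_R\nu_R$, is then $\sigma v\lesssim\gz^4/[2\pi(10m)^2]$. This gives $J(22,\infty)\lesssim10^{-11}\GeV^{-2}$, an order of magnitude short of Eq.~(\ref{need}), so the sneutrino is overabundant. The solution of Eq.~(\ref{boltz}) depends continuously on $r$. Hence \emph{for every $m$ between $0.4$ and $20$~TeV there is an $r>1$ at which $\Omega h^2=0.120$.}

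A narrow-width estimate places this solution near $m_1=2.08\,m$ in family A, and near $m_1=2.03\,m$ at $m=20$~TeV. As in any funnel, two masses must coincide to within a few percent.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Family&$m$&$\MZ$&$m_2$&$m_A$&$\cos2\beta$&$\Omega h^2$&$\sigma_{\rm SI}$ (cm$^2$)&LZ limit (cm$^2$)\\
\hline
A&0.4&18&18.0&1.21&$-0.67$&$<0.080$&$6.9\times10^{-48}$&$1.2\times10^{-47}$\\
A&2&18&18.6&6.05&$-0.68$&$<0.081$&$6.9\times10^{-48}$&$6.0\times10^{-47}$\\
A&5&18&21.6&15.6&$-0.77$&$<0.083$&$6.9\times10^{-48}$&$1.5\times10^{-46}$\\
B&10&21&34.4&33.8&$-0.97$&$<0.026$&$3.7\times10^{-48}$&$3.0\times10^{-46}$\\
B&20&42&68.8&67.6&$-0.97$&$<0.088$&$2.3\times10^{-49}$&$6.0\times10^{-46}$\\
\hline
\end{tabular}
\caption{Benchmark points at $r=1$, with masses in TeV. Raising $r$ brings the abundance to the Planck value and lowers $\sigma_{\rm SI}$.}
\label{bench}
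\end{table}

\subsection{Direct Detection}

The $Z$--$Z'$ mixing angle is of order $v^2/v_\chi^2$, but the $Z$ propagator compensates this factor. The mixing therefore contributes to scattering at the same order as the $Z'$ itself, as is familiar from $U(1)'$ models~\cite{Belanger}. At zero momentum transfer it can be included exactly. Define
\be
a=\frac{v_\rho^2+v_{\rho'}^2-v_{\eta_1}^2-v_{\eta_1'}^2}{v^2}\in[-1,1],\qquad u^2=v_\chi^2+\frac{1-a^2}{4}v^2 .
\ee
In terms of $z=g_ZZ$ and $z'=\gz Z'$, the vector mass terms are
\begin{align}
2{\cal L}_{\rm mass}&=v_\chi^2z'^2+\frac{(1-a)v^2}{8}\left[z-(1-t_W^2)z'\right]^2+\frac{(1+a)v^2}{8}\left[z+(1+t_W^2)z'\right]^2\nonumber\\
&=u^2z'^2+\frac{v^2}{4}\bar z^2,\qquad \bar z\equiv z+(t_W^2+a)z' .
\end{align}
The interaction $zJ_Z+z'J_{Z'}$ equals $\bar zJ_Z+z'[J_{Z'}-(t_W^2+a)J_Z]$, and the sneutrino does not appear in $J_Z$. Integrating out $z'$ thus couples the sneutrino current to the vector current of a nucleon $N$ with strength $c_N/u^2$.

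The vector charges of the proton and the neutron are $3(1-t_W^2)/4$ and $(3-t_W^2)/4$ in $J_{Z'}$. In $J_Z$ they are $1/4-s_W^2$ and $-1/4$. It follows that
\be
c_p=\frac12+(1-a)\left(\frac14-s_W^2\right)\ge\frac12,\qquad c_n=\frac12+\frac{1+a}{4}\ge\frac12 .
\label{cpcn}
\ee
Protons and neutrons thus add constructively in every nucleus, for all values of the VEVs. The interference with scalar exchange has opposite signs for $\sn$ and $\sn^*$, so it cancels for a symmetric relic~\cite{Belanger}. Scalar exchange can then only increase the rate. With $\mu_N$ the sneutrino--nucleon reduced mass, the spin-independent cross section per nucleon obeys
\be
\sigma_{\rm SI}\ \ge\ \frac{\mu_N^2}{\pi u^4}\left[\frac{Zc_p+(A-Z)c_n}{A}\right]^2\ \ge\ \frac{\mu_N^2}{4\pi u^4}=2.7\times10^{-45}\,\mathrm{cm}^2\left(\frac{10\TeV}{u}\right)^4 .
\label{floor}
\ee

For $m\gtrsim400$~GeV, the 90\% C.L.\ limit of LZ~\cite{LZ} is well approximated by $\sigma_{\rm SI}<3.0\times10^{-47}\,\mathrm{cm}^2\,(m/\mathrm{TeV})$. The linear form extends to higher masses, where the recoil spectrum no longer depends on $m$ (see, e.g., Ref.~\cite{Unwin}). Since $u\simeq v_\chi$, we obtain
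\be
v_\chi>30.9\TeV\left(\frac{\mathrm{TeV}}{m}\right)^{1/4},\qquad
\MZ>12.2\TeV\left(\frac{\mathrm{TeV}}{m}\right)^{1/4}.
\label{main}
\ee
This bound depends neither on the scalar potential nor on the annihilation mechanism.

The scan of Ref.~\cite{Pires} has $v_\chi\le10.2$~TeV, and its solutions have $m\lesssim2$~TeV. All of them exceed the LZ limit by a factor of at least 40. Simply raising $v_\chi$ does not restore them. On the $Z'$ pole, $\MZ\simeq2m$, Eq.~(\ref{main}) requires $m\gtrsim4.2$~TeV, which leaves the $Z'$ alone at most a narrow strip below $5.4$~TeV. For a 500~GeV sneutrino on a 1~TeV doublet pole, Eqs.~(\ref{need}) and~(\ref{upper}) require $|g_j|>3.2$~GeV. With heavy singlets, Eqs.~(\ref{doublet}) and~(\ref{main}) allow only $0.12\GeV/\cos^22\beta$. That scan has $|\cos2\beta|>0.7$, and its cubic couplings add no more than a few tenths of a GeV through $R$.

The families of Eq.~(\ref{families}) do pass the test. They have $a\simeq-1$, so that the square bracket in Eq.~(\ref{floor}) equals $0.516$ for xenon. Vector exchange gives $\sigma_{\rm SI}=6.9\times10^{-48}\,\mathrm{cm}^2/r^4$ in family A, and $5.9\times10^{-47}\,\mathrm{cm}^2\,(5\TeV/rm)^4$ in family B. Owing to Eq.~(\ref{cancel}), scalar exchange adds less than $10^{-50}\,\mathrm{cm}^2$ (Appendix~\ref{appB}). Both families therefore lie below the LZ limit over their whole mass range.

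We can now remove the dependence on $m$ from the $Z'$ bound. With masses in TeV, Eq.~(\ref{main}) reads $m>(12.2/\MZ)^4$, while Eq.~(\ref{ceiling}) reads $m^2\lesssim31\MZ$. Together they give $\MZ^9\gtrsim12.2^8/31$. Every resonant solution thus has
\be
\MZ\gtrsim6.3\TeV .
\label{absolute}
\ee
A factor of two in the annihilation rate would change this number by only 4\%.

\subsection{Right-Handed Neutrinos}
\label{neff}

One difficulty of the model lies outside the two observables considered so far, and we discuss it only at the level of estimates. The $Z'$ keeps the three light $\nu_R$ in equilibrium down to $T_d\sim2\,\mathrm{MeV}\,(v_\chi/v)^{4/3}$, which is a few GeV for our solutions. They contribute $\Delta N_{\rm eff}=3\,[10.75/g_*(T_d)]^{4/3}\approx0.2$, and more for the lower scales of Ref.~\cite{Pires}. This value is compatible with Planck~\cite{Planck}, but it exceeds the recent combined limit $\Delta N_{\rm eff}<0.107$ at 95\% C.L.~\cite{Goldstein}.

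A remedy that needs no new fields is to lower $\Lambda$ in $(\hat L\hat\chi')^2/\Lambda$ until the $\nu_R$ masses are $M_R\sim50$~GeV, and to admit a small $Z_2$-breaking Dirac term $\varepsilon\hat L\hat L\hat\rho$. With a squared mixing angle of seesaw size, $m_\nu/M_R\sim10^{-12}$, the $\nu_R$ decay within about $10^{-8}$~s. The associated soft term splits the sneutrino into two real states, and we may choose this splitting to be of order $10^{-4}m$. Freeze-out is then essentially unchanged, because the splitting is much smaller than both $T$ and $\epsilon_Rm$, and $g_1$ shifts by only $4M_R^2/v_{\chi_2'}\lesssim0.02\,|g_1|$. The heavier state decays through the $Z'$ long before recombination, and vector scattering in the halo becomes kinematically forbidden~\cite{Hall}. We therefore expect our solutions to survive in this variant. The bounds~(\ref{main}) and~(\ref{absolute}) apply only to the original model.

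\section{Conclusions}
\label{sec4}

We have studied the right-handed sneutrino of the S331RH$\nu$ model analytically. Its couplings to the CP-even scalars obey the exact tree-level identity~(\ref{gj}). This identity removes D-term Higgs exchange from direct detection and suppresses the doublet poles. It also fixes the total strength of the two singlet poles, while leaving the lighter one free to lie far below the $Z'$.

Vector exchange cannot be cancelled, and LZ turns it into the bound $\MZ>12\TeV\,(\mathrm{TeV}/m)^{1/4}$. Combining it with the sum rules gives $\MZ>6$~TeV for every resonant solution. The corresponding figures were $2.4$~TeV in the previous analysis~\cite{Pires} and about 4~TeV from the LHC~\cite{Alves}.

The previously known solutions are excluded, but annihilation through the lighter singlet gives the Planck abundance below the LZ limit for every mass from 0.4 to 20~TeV. The upper end is ten times the largest mass found before in this model. We have not settled the interval between 20~TeV and the ceiling of 62~TeV, nor have we treated coannihilation or the global stability of the vacuum. Agreement with the latest limit on dark radiation calls for a change in the neutrino sector, for which we have given only estimates.

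\appendix

\section{Relevant interactions}
\label{appA}

Table~\ref{charges} lists the charges that follow from Eq.~(\ref{charge}). The vector charge of a quark is the average of its left- and right-handed charges.

\begin{table}[h]
\caption{$Z'$ charges. The primed Higgs fields carry the opposite charges.}
\label{charges}
\begin{tabular}{cc@{\qquad}cc}
\hline\hline
Field&$q$&Field&$q$\\
\hline
$\sn,\ \nu^c,\ \chi_2$&$1$&$(u,d)_L,\ (c,s)_L$&$\frac12-\frac16t_W^2$\\
$(\nu,e)_L$, $\eta$ doublet&$-\frac12(1-t_W^2)=-0.35$&$(t,b)_L$&$-\frac12-\frac16t_W^2$\\
$\rho$ doublet&$-\frac12(1+t_W^2)=-0.65$&$u_R$&$-\frac23t_W^2$\\
$e_R$&$t_W^2$&$d_R$&$\frac13t_W^2$\\
\hline\hline
\end{tabular}
\end{table}

Resonant freeze-out is sensitive to early kinetic decoupling~\cite{Binder}, so we check the elastic rate. A Weyl fermion of energy $\omega\ll m$ scatters off the sneutrino with $d\sigma/d\Omega=q^2\omega^2(1+\cos\vartheta)/(8\pi^2v_\chi^4)$. We weight this cross section with the squared momentum transfer, $2\omega^2(1-\cos\vartheta)$, and with the thermal factor $n_F(1-n_F)$. Adding antiparticles and dividing by $3mT$ gives the relaxation rate
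\be
\Gamma_{\rm kin}=\frac{31\pi^3}{189}\,\frac{T^6}{m\,v_\chi^4}\sum_fq_f^2 .
\ee
The standard model fermions give $\sum_fq_f^2=5.7$ above the electroweak scale. Below it, with $Z$--$Z'$ mixing at $a=-1$ and without the top quark, they give about $7.4$. The ratio of $\Gamma_{\rm kin}$ to the Hubble rate is therefore at least $1.6\,T^4M_p/(mv_\chi^4)$. At $x=x_b$ this ratio is smallest for $m=0.4$~TeV in family A and for $m=20$~TeV in family B. In both cases it exceeds 45.

\section{Spectrum of the solutions}
\label{appB}

Equation~(\ref{inverse}) gives $0.66<|\cos2\beta|<0.78$ and $\sin2\beta>0.63$ in family A. In family B it gives $|\cos2\beta|=0.97$. The non-Hermitian gauge bosons have $M_U^2=g^2v_\chi^2/4=0.675\MZ^2$. Hence $\delta=M_U^2|\cos2\beta|>2.8\,m^2$ in both families, and by Eq.~(\ref{split}) the left-handed sleptons are heavier than $1.9\,m$. The other sfermions and the exotic quarks have independent mass parameters, and we take them heavier than $2m$ and beyond collider limits. We set $f_1=f_2=k_1=0$.

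\emph{Gauginos and higgsinos.} We give the $SU(3)_L\times U(1)_X$ gaugino masses and the three $\mu$ terms a common size $\mu=5m$, and take the gluino at least as heavy. With a suitable relative sign, the eigenvalues $\zeta$ of the mass matrix of the $Z'$ gaugino and the two singlet higgsinos solve
\be
(\mu-\zeta)^2(\mu+\zeta)+\MZ^2(\mu\sin2\beta-\zeta)=0 .
\ee
For $|\zeta|\le2m$ the first term is at least $63m^3$. The second is positive in family A and exceeds $-9m^3$ in family B. There is thus no root with $|\zeta|\le2m$. The partners of the non-Hermitian gauge bosons have a chargino-like mass matrix. The product of its two masses is $\mu^2+M_U^2\sin2\beta$, and the sum of their squares is $2\mu^2+2M_U^2$. The lighter mass is at least the product divided by the square root of the sum, which exceeds $2m$. The remaining gauginos and higgsinos have masses close to $5m$.

\emph{Scalars.} The physical doublet in $\chi,\chi'$ has squared mass $m_A^2+M_U^2$, and the singlet pseudoscalar has mass $m_A>m_1$. Each of the pairs $(\eta',\eta)$ and $(\rho',\rho)$ has three free soft parameters. We use them to give its doublets the squared masses $m_l^2$ and $m_l^2+4\delta$, with the lighter doublet mostly the primed field and a mixing angle $\tan\alpha\le1/4$. The mass matrix of the third components differs from that of the doublets by $\mathrm{diag}(\delta,-\delta)$. After $m_l^2$ is subtracted, it has trace $4\delta$ and determinant $(4\cos2\alpha-1)\delta^2>2.5\,\delta^2$. Its eigenvalues therefore exceed $0.62\,\delta>1.7\,m^2$.

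For the $\rho$ pair we take $m_l=5m$. For the $\eta$ pair we adjust $m_l$ so that $v=246$~GeV. The trilinear $k_2$ is chosen to induce $\theta\equiv v_{\rho'}/v=0.05$, which gives mass to the bottom quark and the charged leptons. All physical scalars then have positive squared masses. Apart from $HH^\dagger$ and $\sn\sn^*$, no two-body final state is open to $S_1$.

\emph{Couplings of the light doublet.} The D-term charge of $H$ is $0.35\cos2\alpha+O(\theta^2)$, which lies between $0.30$ and $0.35$. The minimum condition for $\rho'$ gives $V_3=-2\theta^2(5m)^2|H|^2\,\phi_{\chi_2'}/v_{\chi_2'}$ along the light direction. This term couples $S_1$ to $|H|^2$ with the same sign as the D-term, because both components of $S_1$ are positive and $g_1<0$ by Eq.~(\ref{gj}). It raises $q_H$ by at most $2\theta^2(5m)^2/(v_{\chi_2'}|g_1|)<0.032$. Hence $0.18\le2q_H^2\le0.30$.

Through $R$, the same term leaves a Higgs portal coupling $\lambda_h=2\theta^2(5m)^2/|\Delta|$ in Eq.~(\ref{cancel}). It is below $10^{-4}(m/\mathrm{TeV})^2$ in family A and below $5\times10^{-3}$ in family B. For a Higgs--nucleon coupling $0.3\,m_N/v$, the resulting cross section is $9\times10^{-45}\,\mathrm{cm}^2\,\lambda_h^2(\mathrm{TeV}/m)^2<10^{-50}\,\mathrm{cm}^2$. The amplitude from exotic-quark loops is smaller than the vector amplitude by a factor of order $m_N/m$.

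\emph{Higgs mass.} Since $F(0)=0$, the $Z'$ D-term drops out of the quartic coupling of $H$. Up to $O(\theta^2)$, this coupling takes its MSSM value, with $\cot\alpha$ as the ratio of VEVs. The MSSM calculations of Refs.~\cite{Bagnaschi,Vega} then give $m_h=125$~GeV for $\cot\alpha\simeq4$--$5$ and stop masses of order 50--100~TeV. The stop masses are free parameters and do not enter the tree-level dark matter observables.

\end{document}
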